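\documentclass[10pt,reqno,centertags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp well-posedness for derivative Schr\"odinger equations]{Sharp global well-posedness and scattering for derivative Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove small data global well-posedness and scattering for elliptic and non-elliptic derivative Schr\"odinger equations with an arbitrary analytic nonlinearity of order at least three, in every dimension $n\ge2$. The data lie in an explicit Besov space $B^{s_*}_{2,q_*}$. For a generic polynomial nonlinearity, norm inflation shows that neither index can be improved. In particular, the scale invariant equations of degree $m\ge4$ are well-posed in the critical Sobolev space. The cubic ones are well-posed in the critical space $\dot B^{s_*}_{2,1}$, also for $n=2$, and are generically ill-posed in the critical Sobolev space.
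\end{abstract}

\maketitle

\section{Introduction, main results and notations}

\subsection{Introduction}

The subject of this paper is the derivative nonlinear Schr\"odinger equation
\begin{equation}\label{ds}
(i\partial_t+\Delta_\pm)u=F[u]:=F(u,\bar u,\nabla u,\nabla\bar u),\qquad u(0)=u_0,
\end{equation}
on $\R\times\R^n$, $n\ge2$. Here $\Delta_\pm=\sum_j\varepsilon_j\partial_j^2$ with arbitrary signs $\varepsilon_j=\pm1$, and
\begin{equation}\label{poly}
F(z,\bar z,\zeta,\bar\zeta)=\sum_{|\beta|\ge3}c_\beta\,(z,\bar z,\zeta,\bar\zeta)^\beta,\qquad (z,\zeta)\in\C\times\C^n,
\end{equation}
is a polynomial, or a power series converging near the origin. Examples are
\begin{equation}\label{examples}
|u|^2\lambda\cdot\nabla u+u^2\mu\cdot\nabla\bar u,\qquad (\partial_1u)^m,\qquad
\frac{2\bar u}{1+|u|^2}\sum_j\varepsilon_j(\partial_ju)^2 ,
\end{equation}
with $\lambda,\mu\in\C^n$. The last one is the Schr\"odinger or Heisenberg map equation in stereographic coordinates. Quadratic terms are excluded, since they can cause ill-posedness in every Sobolev space \cite{Ch}.

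The local theory of \eqref{ds} is due to Kenig, Ponce and Vega \cite{KPV1,KPV2}, who recovered the lost derivative by the smoothing effect. Our starting point is the paper of B.~Wang and Y.~Wang \cite{WW}. Using directional smoothing and maximal function estimates (cf.\ Ionescu and Kenig \cite{IK}), they obtained global solutions and scattering for small data in $B^{n/2+1}_{2,1}$, and in the critical space $\dot B^{s}_{2,1}$ for scale invariant equations. Cubic terms are not allowed there when $n=2$, and the problem in critical Sobolev spaces is left open.

B.~Wang \cite{W} later treated data in modulation spaces, including the two-dimensional cubic case in $M^2_{1,1}$. Guo \cite{G} reached the critical Besov space for the elliptic two-dimensional cubic equation, assuming one degree of angular regularity. Hirayama \cite{H} reached critical Sobolev spaces for nonlinearities depending only on $\bar u$. For one space dimension see Pornnopparath \cite{P}.

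For general smooth cubic nonlinearities, and even for quasilinear equations, the best results known to us are those of Ifrim and Tataru \cite{IT} and of Ifrim, Pineau and Tataru \cite{IPT}. They prove small data scattering in $H^s$ for $s>\frac{n+3}2$ if $n\ge3$, and for $s\ge3$ if $n=2$. In two dimensions this improves to $s>\frac52$ under a conservativity condition. All these exponents drop by one if $F$ is at most quadratic in the gradient.

Critical results are also available for equations with geometric or null structure \cite{BIKT,DM,ZZ,B}. In particular, for $\Delta_\pm=\Delta$, Bejenaru \cite{B} recently built a resolution space which carries the bilinear $L^2$ estimate without loss and whose dual controls the forcing term. He applies it to null forms in $\dot B^{n/2}_{2,1}$. It seems likely that his estimates also give the elliptic cubic case of Theorem \ref{t2} below.

In this paper we find the exact threshold for \eqref{ds} in the scale $B^s_{2,q}$, when no structure is assumed. The main tool is a weaker form of the maximal norm $L^p_{x_1}L^\infty_{x',t}$. That norm measures a function on all measurable graphs $t=\tau(x_1)$, and the corresponding linear estimate fails for $n=p=2$. We show that a wave of frequency $N$ only needs control of the coefficients on graphs of slope $O(1/N)$. On such graphs the maximal estimate for lower frequencies follows from conservation of mass, in every dimension and signature.

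Deriving bilinear estimates from local conservation laws is an established idea. See Planchon and Vega \cite{PV}, the density-flux method of \cite{IT,IPT}, and Zhou's div-curl lemma (see \cite{TZ}). The Galilean-translated norms of \cite{BIKT} are an earlier substitute for the failing maximal estimate. Our negative results rest on the mechanism of Mizohata \cite{M}, and we use the method of testing against wave packets as in Jeong and Oh \cite{JO} and Kondo and Okamoto \cite{KO}.

\subsection{Notations}

We write $|\xi|_\pm^2=\sum\varepsilon_j\xi_j^2$, $\xi_\pm=(\varepsilon_1\xi_1,\dots,\varepsilon_n\xi_n)$, and
\[
W(t)=e^{it\Delta_\pm},\qquad \cA f(t)=\int_0^tW(t-t')f(t')\,dt'.
\]
The dot product is bilinear. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Norms and integrals of functions of $(t,x)$ are taken over $\R\times\R^n$ unless stated otherwise.

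Fix a real radial $\chi\in C_c^\infty(\R^n)$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $N\in2^\Z$ let $P_{\le N}$ have symbol $\chi(\xi/N)$. Then $P_N=P_{\le N}-P_{\le N/2}$ has symbol supported in $A_N=\{N/2\le|\xi|\le2N\}$. We put
\[
\|u\|_{\dot B^s_{2,q}}=\big\|(N^s\|P_Nu\|_2)_N\big\|_{\ell^q}.
\]
For $B^s_{2,q}$ we use the \emph{inhomogeneous convention}: only $N\ge1$ occurs, $P_1$ means $P_{\le1}$, $A_1$ means $\{|\xi|\le2\}$, and $P_{\le K}=0$ for $K<1$. Thus $H^s=B^s_{2,2}$ and $\dot H^s=\dot B^s_{2,2}$. Elements of homogeneous spaces are the sums of their dyadic pieces. When $n/2<s<n/2+1$ this is required of the gradient, and we work modulo constants.

Let $d\le\infty$ be the total degree of $F$, and let $b\le\infty$ be its degree in $(\zeta,\bar\zeta)$. Define
\begin{equation}\label{index}
(\sigma,p)=\begin{cases}(0,\,d-1),&b\le1,\\ (1,\,\max\{2,b-1\}),&b\ge2,\end{cases}
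\qquad
q(r)=\begin{cases}r,&2<r<\infty,\\ 1,&r=2,\infty,\end{cases}
\end{equation}
and
\[
s_*=\frac n2+\sigma-\frac1p,\qquad q_*=q(p),\qquad B_*=B^{s_*}_{2,q_*}.
\]
Recall that $B^s_{2,q}\subset B_*$ exactly when $s>s_*$, or $s=s_*$ and $q\le q_*$. Explicitly:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{degrees of }F& B_*& H^s\subset B_*\text{ if and only if}\\ \hline
b\le1,\ d=3& B^{(n-1)/2}_{2,1}& s>\frac{n-1}2\\
b\le1,\ 4\le d<\infty& B^{n/2-1/(d-1)}_{2,\,d-1}& s\ge\frac n2-\frac1{d-1}\\
b\le1,\ d=\infty& B^{n/2}_{2,1}& s>\frac n2\\
b=2,3& B^{(n+1)/2}_{2,1}& s>\frac{n+1}2\\
4\le b<\infty& B^{n/2+1-1/(b-1)}_{2,\,b-1}& s\ge\frac n2+1-\frac1{b-1}\\
b=\infty& B^{n/2+1}_{2,1}& s>\frac n2+1
\end{array}
\]

\subsection{Main results}

We begin with the general equation. The spaces $Z^s_q$ and $Z_*=Z^{s_*}_{q_*}$ are defined in Section \ref{sec:gen}. A solution is a function in $Z_*$ satisfying $u=W(t)u_0-i\cA F[u]$. For rough $u$, the nonlinearity is the limit of $F[P_{\le K}u]$ as $K\to\infty$ in space-time distributions. The existence of this limit is part of the proof.

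\begin{theorem}\label{t1}
Let $n\ge2$, let $F$ be as in \eqref{poly}, and let $B^s_{2,q}\subset B_*$ with $q<\infty$. There is $\delta>0$ such that, for every $u_0\in B^s_{2,q}$ with $\|u_0\|_{B_*}<\delta$, \eqref{ds} has a global solution
\[
u\in Z^s_q\subset C(\R;B^s_{2,q}),\qquad \|u\|_{Z^s_q}\lesssim\|u_0\|_{B^s_{2,q}} .
\]
It is unique in a small ball of $Z_*$, and in all of $Z_*$ if $F$ is a polynomial. The limits $u_\pm=\lim_{t\to\pm\infty}W(-t)u(t)$ exist in $B^s_{2,q}$. The map $u_0\mapsto u$ is real analytic, and Lipschitz near the origin. The scattering operator $u_-\mapsto u_+$ is a homeomorphism between neighborhoods of the origin in $B^s_{2,q}$.
\end{theorem}

Theorem \ref{t1} includes the two-dimensional cubic case. For every polynomial it also lowers the regularity $n/2+1$ of \cite{WW}.

Next suppose that $F$ is a homogeneous polynomial of degree $m\ge3$ of one of two types:
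\begin{itemize}
\item[(a)] every monomial contains exactly one factor from $\nabla u,\nabla\bar u$;
\item[(b)] $F=F(\nabla u,\nabla\bar u)$.
\end{itemize}
Then $p=m-1$, with $\sigma=0$ in case (a) and $\sigma=1$ in case (b). The number $s_*$ is the critical index for the scaling $u\mapsto\lambda^{1/p-\sigma}u(\lambda^2t,\lambda x)$.

\begin{theorem}\label{t2}
Let $n\ge2$ and let $F$ be of type {\rm(a)} or {\rm(b)}. Then Theorem \ref{t1} holds with homogeneous spaces, for $s=s_*$ and $1\le q\le q_*$. In particular, small data scatter in $\dot H^{s_*}$ if $m\ge4$, and in $\dot B^{s_*}_{2,1}$ if $m=3$.
\end{theorem}

Finally we turn to optimality. For a polynomial $F$ with $b\ge1$ put
\[
\Gamma_\xi(z,\zeta)=\sum_j\xi_j\,\partial_{\zeta_j}F(z,\bar z,\zeta,\bar\zeta).
\]
Let $\Gamma^0_\xi$ be its leading part. This means the terms of degree $d-1$ in $(z,\bar z)$ if $b=1$, and the terms of degree $b-1$ in $(\zeta,\bar\zeta)$ if $b\ge2$. We regard $\Gamma^0$ as a function on
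\[
\Omega=\{(\xi,z,\zeta)\in\mathbb S^{n-1}\times\C\times\C^n:\ \xi_\pm\cdot\zeta=0\}.
\]

\begin{theorem}\label{t3}
Let $n\ge2$ and let $F$ be a polynomial as in \eqref{poly} with $b\ge1$. Suppose that $s>\sigma$, $1\le q\le\infty$ and $B^s_{2,q}\not\subset B_*$.
\begin{itemize}
\item[(i)] Assume $\re\Gamma^0\not\equiv0$ on $\Omega$. For every $\epsilon>0$ there are $T\in(0,\epsilon)$ and a solution $u\in C([0,T];H^\infty)$ of \eqref{ds} with
\[
\|u(0)\|_{B^s_{2,q}}<\epsilon,\qquad \|u(T)\|_{\dot B^s_{2,\infty}}>\epsilon^{-1}.
\]
\item[(ii)] Assume only $\Gamma^0\not\equiv0$ on $\Omega$. There is $c>0$ such that for all $r,\epsilon>0$ there are $T\in(0,\epsilon)$ and solutions $u,u'\in C([0,T];H^\infty)$, with data in the ball of radius $r$ in $B^s_{2,q}$, such that
\[
\|u(0)-u'(0)\|_{B^s_{2,q}}<\epsilon,\qquad \|u(T)-u'(T)\|_{\dot B^s_{2,\infty}}\ge cr .
\]
\end{itemize}
\end{theorem}

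Since $\|\cdot\|_{\dot B^s_{2,\infty}}\le\|\cdot\|_{\dot B^s_{2,q}}\lesssim\|\cdot\|_{B^s_{2,q}}$ for $s>0$, this applies to both the homogeneous and the inhomogeneous spaces.

The hypotheses are mild. Consider a monomial $F=\lambda z^a\bar z^{a'}\zeta^\alpha\bar\zeta^{\alpha'}$ with $\lambda\ne0$ and $\alpha\ne0$. Then $\Gamma^0_\xi=F\sum_j\alpha_j\xi_j/\zeta_j$. Take $z=1$, and a real $\zeta$ with nonzero entries such that $(\alpha_j/\zeta_j)_j$ is not parallel to $\zeta_\pm$. Take $\xi$ orthogonal to the second vector but not to the first. At this point of $\Omega$, $\Gamma^0$ is a nonzero real multiple of $\lambda$. So (ii) applies to every monomial containing a factor $\partial_ju$, and (i) applies whenever $\re\lambda\ne0$. The example $u^{d-b}(\partial_1u)^b$ now gives the following dichotomy.

\begin{corollary}\label{cor}
Fix $n\ge2$, the signs $\varepsilon_j$, and finite $1\le b\le d$ with $d\ge3$. Among the polynomials \eqref{poly} with these degrees, let $F$ lie outside the proper real linear subspace defined by $\re\Gamma^0|_\Omega=0$. Let $s>\sigma$ and $q<\infty$. If $B^s_{2,q}\subset B_*$, then \eqref{ds} is globally well-posed and scatters for small data in $B^s_{2,q}$. Otherwise it exhibits norm inflation at the origin.
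\end{corollary}

Thus the critical Sobolev problem left open in \cite{WW} has a positive answer for $m\ge4$, and in general a negative answer for $m=3$. The local theory of \cite{IT,IPT} for equations at most quadratic in the gradient requires $s>\frac{n+1}2$, and this is conjectured there to be generically sharp. The case $b=2$ of Corollary \ref{cor} confirms this for constant metrics and polynomial nonlinearities, and shows that the endpoint fails.

We do not determine the threshold when $\Gamma^0\equiv0$ on $\Omega$. For $b=2$ this is a null condition, and the last example in \eqref{examples} satisfies it. When $\Gamma^0$ is purely imaginary, as for $i|u|^2\partial_1u$, we exclude only uniform continuity of the flow.

Section \ref{sec:lin} contains the linear estimates. Sections \ref{sec:hom} and \ref{sec:gen} treat homogeneous and general nonlinearities. Section \ref{sec:amp} constructs the solutions needed for Theorem \ref{t3}, and Section \ref{sec:proof} completes the proofs. A lemma on one-dimensional conservation laws is proved in the Appendix.

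\section{Linear estimates}\label{sec:lin}

For $\lambda>0$ let $\cT_\lambda$ be the set of functions $\tau:\R\to\R$ with Lipschitz constant at most $1/\lambda$. For a continuous function $w(t,x)$ and $1\le r\le\infty$, define
\[
w^{(j)}(t,y)=\sup_{x:\,x_j=y}|w(t,x)|,\qquad
\|w\|_{M^r_\lambda}=\max_{1\le j\le n}\ \sup_{\tau\in\cT_\lambda}\|w^{(j)}(\tau(y),y)\|_{L^r_y}.
\]
These norms are nonincreasing in $\lambda$, satisfy H\"older's inequality, and obey $\|w\|_{M^\infty_\lambda}\le\|w\|_\infty$. Put $c_0=1/(6\sqrt n)$ and
\begin{align*}
\|v\|_{S_N}^2&=N\sup\Big\{\iint\rho|v|^2:\ \rho\ge0\text{ continuous},\ \|\rho\|_{M^1_{c_0N}}\le1\Big\},\\
\|v\|_{X_N}&=\max\big\{\|v\|_{L^\infty_tL^2_x},\ N^{-\frac{n-2}4}\|v\|_{L^4},\ \|v\|_{S_N}\big\},\\
\|v\|_{Y_N}&=\|v\|_{X_N}+N^{-\frac{n-1}2}\|v\|_{M^2_{10N}},\\
\|f\|_{X_N'}&=\sup\Big\{\iint|f||v|:\ \|v\|_{X_N}\le1\Big\}.
\end{align*}
By definition, for continuous $\rho\ge0$,
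\begin{equation}\label{weight}
\iint\rho|v|^2\le N^{-1}\|\rho\|_{M^1_{c_0N}}\|v\|_{X_N}^2 .
\end{equation}

All these norms are monotone in the modulus of the function and invariant under translations. Hence convolution in $x$ with a kernel $k$ is bounded on each of them, with norm at most $\|k\|_1$. The map $v\mapsto N^{n/2}v(N^2t,Nx)$ is an isometry from $X_1$ to $X_N$ and from $Y_1$ to $Y_N$. So it suffices to prove linear estimates for $N=1$.

If $f\in L^1_{\rm loc}L^2_x$ has spectrum in $\{|\xi|\le2N\}$ and $I$ is a bounded interval, then
\begin{equation}\label{local}
\|1_If\|_{X_N'}\le\|f\|_{L^1(I;L^2)}\lesssim(1+N^2|I|)^{1/2}\|f\|_{X_N'} .
\end{equation}
The first inequality is clear. For the second, take $N=1$ and test against $v=1_If/\|f(t)\|_2$. Bernstein's inequality bounds $\|v(t)\|_4$ and $\sup_{x_1}\|v(t,x_1,\cdot)\|_2$. Constant functions $\tau$ show that $\int\rho^{(1)}(t,y)\,dy\le\|\rho\|_{M^1_{c_0}}$. Hence $\|v\|_{X_1}\lesssim(1+|I|)^{1/2}$.

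\subsection{Smoothing estimate and maximal function estimate}

\begin{lemma}\label{flux}
Let $u_0\in L^2$ and $f\in L^1_tL^2_x$ have spectra in $\{|\xi|\le2\}$. Put $u=W(t)u_0-i\cA f$ and $E=\|u_0\|_2^2+2\iint|u||f|$. Then
\begin{equation}\label{max}
\|u\|_{L^\infty_tL^2_x}^2+\|u\|_{M^2_{10}}^2\lesssim E .
\end{equation}
If both spectra also lie in one of the half-spaces $\{\pm\xi_j\ge2c_0\}$, then
\begin{equation}\label{smooth}
\|u\|_{S_1}^2\lesssim E .
\end{equation}
\end{lemma}

\begin{proof}
Approximating $f$ in $L^1_tL^2_x$ changes $u$ little, both uniformly and in $L^\infty_tL^2_x$. By Fatou's lemma we may therefore assume $f\in C_c(\R;L^2)$.

Fix a real $\phi\in\mathcal S(\R)$ with $\|\phi\|_2=1$, $\phi(0)\ne0$ and spectrum in $[-c_0,c_0]$. Fix $j$, and write $\phi_y(x)=\phi(x_j-y)$. Define
\begin{gather*}
\mu(t,y)=\int\phi_y^2|u|^2dx,\qquad
J(t,y)=2\varepsilon_j\int\phi_y^2\,\im(\bar u\,\partial_ju)\,dx,\\
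h(t,y)=2\int\phi_y^2\,\im(\bar uf)\,dx .
\end{gather*}
The identity
\[
\partial_t|u|^2+\sum_k2\varepsilon_k\partial_k\im(\bar u\,\partial_ku)=2\im(\bar uf)
\]
gives $\partial_t\mu+\partial_yJ=h$. Also $\int\mu\,dy=\|u(t)\|_2^2$ and $\|\mu(0)\|_1+\|h\|_1\le E$. The regularity required in Lemma \ref{transport} holds because $u\in C^1(\R;H^\infty)$.

Since $\phi$ is real, the unitary Fourier transform gives
\[
\mu=\int|\widehat{\phi_yu}|^2d\xi,\qquad J=2\varepsilon_j\int\xi_j|\widehat{\phi_yu}|^2d\xi .
\]
The spectrum of $\phi_yu$ lies within distance $c_0$ of that of $u$. Hence $|J|\le5\mu$. In the half-space case we also have $\pm\varepsilon_jJ\ge2c_0\mu$.

Let $x'$ denote the variables other than $x_j$. Applying Bernstein's inequality to $\phi_yu$ and evaluating at $x_j=y$, we get
\[
u^{(j)}(t,y)^2+\int_{x_j=y}|u(t,x)|^2dx'\lesssim\mu(t,y).
\]
Now \eqref{max} follows from Lemma \ref{transport}(1) with $\lambda=10$, applied for each $j$. Moreover $\iint\rho|u|^2\lesssim\iint\rho^{(j)}\mu\,dy\,dt$, so \eqref{smooth} follows from Lemma \ref{transport}(2) with $\lambda=c_0$.
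\end{proof}

\subsection{The main linear estimates}

We use two known facts. The first is the Strichartz estimate in $L^4_tL^{2n/(n-1)}_x$. It holds for all signs $\varepsilon_j$, because $\|W(t)\|_{L^1\to L^\infty}\lesssim|t|^{-n/2}$; see \cite{KT}. With Bernstein's inequality it gives
\begin{equation}\label{str}
\|W(t)g\|_{L^4}\lesssim\|g\|_2\qquad\text{if $g$ has spectrum in }\{|\xi|\le2\}.
\end{equation}

The second is the embedding $V^2\subset U^4$ of Koch and Tataru; see \cite[Section 2]{HHK}. Let $g:\R\to L^2$ be continuous with
\[
\|g\|_{V^2}^2:=\sup_t\|g(t)\|_2^2+\sup_{t_0<\dots<t_k}\sum_l\|g(t_l)-g(t_{l-1})\|_2^2<\infty .
\]
Then $g$ has limits at $\pm\infty$, and $g=\sum\lambda_ka_k$ with $\sum|\lambda_k|\lesssim\|g\|_{V^2}$. Each $a_k$ is a step function $\sum_l1_{I_l}g_l$, with disjoint intervals $I_l$ and $\sum\|g_l\|_2^4\le1$. Applying \eqref{str} on each interval, we obtain
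\begin{equation}\label{transfer}
\|W(t)g(t)\|_{L^4}\lesssim\|g\|_{V^2}\qquad\text{if $g$ has spectrum in }\{|\xi|\le2\}.
\end{equation}

\begin{lemma}\label{mainlin}
Let $u_0\in L^2$ and $f\in L^1_{\rm loc}L^2_x$ have spectra in $A_N$. Then $u=W(t)u_0-i\cA f$ satisfies
\[
\|u\|_{Y_N}+\|W(-t)u\|_{V^2}\lesssim\|u_0\|_2+\|f\|_{X_N'} .
\]
\end{lemma}

\begin{proof}
Take $N=1$ and call the right side $R$. By truncation in time and monotone convergence, we may assume $f\in L^1_tL^2_x$.

The open half-spaces $\{\pm\xi_j>2c_0\}$ cover $A_1$. Choose multipliers $Q_\nu$ with $C_c^\infty$ symbols, each supported in one of these half-spaces, whose sum is $1$ on $A_1$. Applying \eqref{smooth} to each $Q_\nu u$ gives
\begin{equation}\label{Ssum}
\|u\|_{S_1}^2\lesssim\|u_0\|_2^2+\sum_\nu\iint|Q_\nu u||Q_\nu f|<\infty .
\end{equation}
Taking $f=0$ and using \eqref{str}, we see that $\|W(t)g\|_{X_1}\lesssim\|g\|_2$ whenever $g$ has spectrum in $A_1$.

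Given $t_0<\dots<t_k$, put
\[
g_l=\int_{t_{l-1}}^{t_l}W(-t)f(t)\,dt,\qquad v=\sum_l1_{[t_{l-1},t_l)}W(t)g_l .
\]
For each of the three norms defining $X_1$, the square of the norm is subadditive over disjoint time intervals. Hence $\|v\|_{X_1}^2\lesssim\sum\|g_l\|_2^2$, and
\[
\sum_l\|g_l\|_2^2=\iint f\bar v\lesssim\|f\|_{X_1'}\Big(\sum_l\|g_l\|_2^2\Big)^{1/2}.
\]
Thus $\|W(-t)u\|_{V^2}\lesssim R$. By \eqref{transfer}, $\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^4}\lesssim R$.

In particular $\|u\|_{X_1}$ is finite. The $Q_\nu$ are bounded on $X_1$ and $X_1'$, so \eqref{Ssum} yields $\|u\|_{X_1}^2\lesssim R^2+R\|u\|_{X_1}$. Therefore $\|u\|_{X_1}\lesssim R$. Finally, \eqref{max} gives $\|u\|_{M^2_{10}}\lesssim R$.
\end{proof}

\section{Homogeneous case}\label{sec:hom}

\subsection{Function spaces}

Let $1\le q<\infty$. The space $\dot Z^s_q$ consists of the $u\in C(\R;\dot B^s_{2,q})$ for which the first norm below is finite. The space $\dot\cN^s_q$ consists of the $f=\sum P_Nf$ with $P_Nf\in L^1_{\rm loc}L^2_x$ for which the second is finite:
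\begin{equation}\label{spaces}
\|u\|_{\dot Z^s_q}=\big\|(N^s\|P_Nu\|_{Y_N})_N\big\|_{\ell^q},\qquad
\|f\|_{\dot\cN^s_q}=\big\|(N^s\|P_Nf\|_{X_N'})_N\big\|_{\ell^q}.
\end{equation}
Both are complete, by Fatou's lemma and \eqref{local}. By \eqref{local} and Bernstein's inequality, convergence in $\dot\cN^{s_*}_q$ implies convergence in distributions. In case (b) this refers to the gradient. We abbreviate
\[
\dot Z_*=\dot Z^{s_*}_{q_*},\qquad \dot Z_{(r)}=\dot Z^{n/2-1/r}_{q(r)}\quad(2\le r\le\infty).
\]

\subsection{Linear estimates}

\begin{lemma}\label{lin}
For $u=W(t)u_0-i\cA f$ we have
\[
\|u\|_{\dot Z^s_q}\lesssim\|u_0\|_{\dot B^s_{2,q}}+\|f\|_{\dot\cN^s_q}.
\]
If the right side is finite, then $W(-t)u(t)$ converges in $\dot B^s_{2,q}$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{mainlin} to each $P_Nu$. Each $W(-t)P_Nu$ is continuous and has limits at $\pm\infty$. Since $q<\infty$, both properties pass to the sum by dominated convergence.
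\end{proof}

The next lemma is the source of the exponent $q(r)$.

\begin{lemma}\label{coef}
Let $2\le r\le\infty$ and $\|U\|_{\dot Z_{(r)}}\le1$. For all dyadic $K$,
\[
\|P_{\le K}U\|_{M^r_{10K}}\lesssim1,\qquad
\|P_{\le K}U\|_\infty\lesssim K^{\frac1r},\qquad
\|U-P_{\le K}U\|_4\lesssim K^{\frac1r-\frac{n+2}4}.
\]
\end{lemma}

\begin{proof}
Put $a_N=N^{n/2-1/r}\|P_NU\|_{Y_N}$, so that $\|a\|_{\ell^{q(r)}}\le1$. By definition and Bernstein's inequality,
\[
\|P_NU\|_{M^2_{10N}}\le N^{\frac1r-\frac12}a_N,\qquad
\|P_NU\|_\infty\lesssim N^{\frac1r}a_N,\qquad
\|P_NU\|_4\le N^{\frac1r-\frac{n+2}4}a_N .
\]
Summation gives the last two claims, and also the first when $r=2$ or $r=\infty$.

Let $2<r<\infty$, and fix $j$ and $\tau\in\cT_{10K}$. For $N\le K$, the functions $g_N(y)=(P_NU)^{(j)}(\tau(y),y)$ satisfy
\[
\max\{\|g_N\|_2,\ N^{-1/2}\|g_N\|_\infty\}\lesssim(N^{-1/2})^{1-2/r}a_N .
\]
By the discrete $J$-method description of $L^r=(L^2,L^\infty)_{1-2/r,\,r}$ \cite[Chapters 3 and 5]{BL}, these bounds imply $\|\sum g_N\|_r\lesssim\|a\|_{\ell^r}$.
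\end{proof}

\subsection{Nonlinear estimates for homogeneous nonlinearity}

We keep track of the dependence on the degree, so as to sum power series later.

\begin{lemma}\label{dyadic}
Let $m\ge3$, and let $r_1,\dots,r_{m-1}\in[2,\infty]$ satisfy $\sum1/r_l=1$. Suppose that $U_0$ has spectrum in $A_K$ and that $U_1,\dots,U_{m-1}$ have spectra in $\{|\xi|\le2K\}$. Then $P_N(U_0\cdots U_{m-1})=0$ for $N>4mK$, and for all $N$,
\[
\|P_N(U_0U_1\cdots U_{m-1})\|_{X_N'}\le C^mK^{-1}\|U_0\|_{X_K}\prod_{l=1}^{m-1}\|U_l\|_{\dot Z_{(r_l)}} .
\]
The constant $C$ is independent of $m$ when the $r_l$ range over a fixed finite set.
\end{lemma}

\begin{proof}
The first assertion is clear. Normalize the norms on the right to be one, and let $N\le4mK$ and $\|v\|_{X_N}\le1$. As $P_N$ is bounded on $X_N'$, we may estimate each term below by integrating its modulus against $|v|$. Note that
\[
\|v\|_4+\|U_0\|_4\le m^CK^{\frac{n-2}4}.
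\]

Let $\kappa$ be the largest dyadic number not exceeding $c_0/(100m)$. Split $U_l=U_l^-+U_l^+$ with $U_l^-=P_{\le\kappa K}U_l$. With $\lambda=c_0K/8$, Lemma \ref{coef} gives
\begin{gather*}
\|U_l^-\|_{M^{r_l}_\lambda}\le C,\qquad \|U_l^-\|_\infty+\|U_l\|_\infty\le CK^{1/r_l},\\
\|U_l^+\|_4\le m^CK^{\frac1{r_l}-\frac{n+2}4}.
\end{gather*}
We expand
\[
\prod_{l\ge1}U_l=\prod_lU_l^-+\sum_lU_l^+\prod_{i\ne l}U_i^-
+\sum_{l<l'}U_l^+U_{l'}^+\prod_{i<l',\,i\ne l}U_i^-\prod_{i>l'}U_i ,
\]
where all indices run from $1$ to $m-1$.

\emph{No high factor.} The product $G=\prod U_l^-$ has spectrum in $\{|\xi|\le K/4\}$. So $P_N(U_0G)=0$ unless $N\ge K/8$. H\"older's inequality gives $\|G\|_{M^1_\lambda}\le C^m$, and $\lambda\le c_0\min\{N,K\}$. By Cauchy--Schwarz and \eqref{weight},
\[
\iint|v||U_0||G|\le(NK)^{-1/2}\|G\|_{M^1_\lambda}\le C^mK^{-1}.
\]

\emph{One high factor.} Let $G=\prod_{i\ne l}U_i^-$ and $1/r=1-1/r_l$, so that $1\le r\le2$. Then
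\[
\big\||G|^2\big\|_{M^1_\lambda}\le\|G\|_{M^r_\lambda}^r\|G\|_\infty^{2-r}\le C^mK^{\frac2r-1}.
\]
By \eqref{weight}, $\|U_0G\|_2\le C^mK^{-1/r_l}$. Consequently
\[
\iint|vU_0GU_l^+|\le\|v\|_4\|U_l^+\|_4\|U_0G\|_2\le C^mK^{-1}.
\]

\emph{At least two high factors.} Place $v,U_0,U_l^+,U_{l'}^+$ in $L^4$ and the other factors in $L^\infty$. The resulting power of $K$ is
\[
\frac{n-2}2-\frac{n+2}2+\sum_i\frac1{r_i}=-1 .
\]
There are at most $m^2$ terms in all, and powers of $m$ are absorbed in $C^m$.
\end{proof}

A monomial of degree $m$ defines a real multilinear form $\Pi(u_1,\dots,u_m)=\prod D_lu_l$. Each $D_l$ is the identity or some $\partial_j$, possibly followed by conjugation. Put
\begin{equation}\label{tele}
\Pi_{K,i}=P_KD_iu_i\ \prod_{l<i}P_{\le K/2}D_lu_l\ \prod_{l>i}P_{\le K}D_lu_l .
\end{equation}
Then
\[
\sum_{K\le K_0}\sum_i\Pi_{K,i}=\Pi(P_{\le K_0}u_1,\dots,P_{\le K_0}u_m).
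\]
For rough functions we define $\Pi$ by the series $\sum_{K,i}\Pi_{K,i}$. This agrees with the definition of $F[u]$ given before Theorem \ref{t1}.

\begin{lemma}\label{nonhom}
Let $\Pi$ be a monomial of type {\rm(a)} or {\rm(b)}, and let $q\le q_*$. Then the series defining $\Pi$ converges in $\dot\cN^{s_*}_q$, and
\[
\|\Pi(u_1,\dots,u_m)\|_{\dot\cN^{s_*}_q}\lesssim\sum_i\|u_i\|_{\dot Z^{s_*}_q}\prod_{l\ne i}\|u_l\|_{\dot Z_*}.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{term}
\|P_N\Pi_{K,i}\|_{X_N'}\le C^m\|P_Ku_i\|_{X_K}\prod_{l\ne i}\|u_l\|_{\dot Z_*}.
\end{equation}
If $D_i$ contains a derivative, use $\|P_KD_iu_i\|_{X_K}\lesssim K\|P_Ku_i\|_{X_K}$. If it does not, write one of the differentiated factors as $K$ times $K^{-1}\partial_jP_{\le K}u_l$, or the same with $P_{\le K/2}$. The operator acting on $u_l$ here is convolution with a kernel of bounded $L^1$ norm, so this factor obeys the same bounds as $u_l$.

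In either case we have extracted a factor $K$ and removed one derivative. The $m-1$ factors with $l\ne i$ are now bounded in $\dot Z_{(m-1)}$ by $C\|u_l\|_{\dot Z_*}$. Lemma \ref{dyadic} with all $r_l=m-1$ proves \eqref{term}.

Only $K\ge N/(4m)$ contributes. For any $s>0$, Young's inequality gives
\begin{equation}\label{young}
\Big\|\sum_{K\ge N/(4m)}(N/K)^sa_K\Big\|_{\ell^q_N}\lesssim m^s\|a\|_{\ell^q}.
\end{equation}
Take $s=s_*$ and $a_K=K^{s}\|P_Ku_i\|_{X_K}$ to obtain the estimate. Applied to the tails of $(a_K)$, the same bound gives convergence.
\end{proof}

\section{General case}\label{sec:gen}

\subsection{Function spaces}

Throughout this section we use the inhomogeneous convention. We also omit the seminorm $S_1$ from the definition of $X_1$, and change $Y_1$ and $X_1'$ accordingly. The spaces $Z^s_q$, $\cN^s_q$, $Z_*$ and $Z_{(r)}$ are then defined as in \eqref{spaces}, and we put $\cN_*=\cN^{s_*}_{q_*}$. They are nested in the same way as the spaces $B^s_{2,q}$, and $\nabla$ maps $Z^s_q$ into $Z^{s-1}_q$. In particular,
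\begin{equation}\label{embed}
\begin{aligned}
\|\nabla^\sigma u\|_{Z_{(r)}}&\lesssim\|u\|_{Z_*}&&\text{for }2\le r\le p,\\
\|u\|_{Z_{(r)}}&\lesssim\|u\|_{Z_*}&&\text{for }2\le r\le\infty,\text{ if }\sigma=1 .
\end{aligned}
\end{equation}

\subsection{Linear estimates}

\begin{lemma}\label{inhom}
Lemmas \ref{mainlin}, \ref{lin}, \ref{coef} and \ref{dyadic} hold for the inhomogeneous spaces.
\end{lemma}

\begin{proof}
In Lemma \ref{mainlin}, the annular localization was used only to estimate $S_1$. For the new block $N=1$ we omit this step. Lemma \ref{lin} follows.

The proof of Lemma \ref{coef} is unchanged for $K\ge1$. For $K<1$ its first two claims are trivial, and the third follows from $\|U\|_4\lesssim1$.

In Lemma \ref{dyadic}, the weighted bound \eqref{weight} is used only for terms containing some $U_l^-$. Such a term vanishes unless $K\ge\kappa^{-1}>100$. The bound is applied to $v$ only if moreover $N\ge K/8$. So $S_1$ is never needed.
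\end{proof}

\subsection{Nonlinear estimate for general nonlinearity}

\begin{lemma}\label{nongen}
Let $s>0$ and $q<\infty$, and let $\Pi$ be a monomial of degree $m$ occurring in $F$. Then the series defining $\Pi$ converges in $\cN^s_q$, and
\[
\|\Pi(u_1,\dots,u_m)\|_{\cN^s_q}\le C^m\sum_i\|u_i\|_{Z^s_q}\prod_{l\ne i}\|u_l\|_{Z_*},
\]
with $C$ independent of $\Pi$ and $m$.
\end{lemma}

\begin{proof}
By \eqref{young}, it suffices to prove \eqref{term} with $Z_*$ in place of $\dot Z_*$. If $\Pi$ contains a derivative, extract a factor $K$ as in Lemma \ref{nonhom}. If it contains none, use $1\le K$. We are left with $m-1\ge2$ low frequency factors. The number $k$ of them that are differentiated satisfies $k\le\max\{b-1,0\}$.

We choose the exponents in Lemma \ref{dyadic} as follows.
\begin{itemize}
\item If $p=\infty$, two factors receive the exponent $2$ and the others $\infty$.
\item If $p<\infty$ and $\sigma=0$, then $k=0$ and $m-1\le p$. Every factor receives $m-1$.
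\item If $p<\infty$, $\sigma=1$ and $k\ge2$, then $k\le p$. The differentiated factors receive $k$ and the others $\infty$.
\item If $p<\infty$, $\sigma=1$ and $k\le1$, two factors receive $2$, among them the differentiated one if there is one. The others receive $\infty$.
\end{itemize}
In each case $\sum1/r_l=1$, and \eqref{embed} bounds every factor in its space $Z_{(r_l)}$. The exponents used lie in a finite set depending only on $p$. The claim follows from Lemma \ref{dyadic}.
\end{proof}

\section{Amplification of high frequencies}\label{sec:amp}

In this section $F$ is a polynomial with $b\ge1$. For a unit vector $\xi$ and a Schwartz function $v$, define the Mizohata integral
\[
\cI[v](x)=\frac12\int_0^1\Gamma_\xi(v,\nabla v)(x+y\xi_\pm)\,dy .
\]
We first show that a wave packet crossing $v$ is multiplied by $e^{\cI[v]}$. We then show that $\cI[v]$ can be large while $v$ is small.

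\subsection{Geometric optics}

\begin{lemma}\label{optics}
Let $s>\sigma$, $|\xi|=1$, $|\xi|_\pm^2\ne0$ and $\hat v,\hat\psi\in C_c^\infty$. Put
\[
T=\frac1{2N},\qquad \theta=N\xi\cdot x-N^2|\xi|_\pm^2t,\qquad \psi_N=N^{-s}e^{iN\xi\cdot x}\psi .
\]
For large $N$ there are solutions $u^N,v^N\in C([0,T];H^\infty)$ of \eqref{ds}, with data $v+\psi_N$ and $v$, such that
\begin{equation}\label{weak}
N^s\big(e^{-i\theta}(u^N-v^N)\big)(T,\cdot+\xi_\pm)\rightharpoonup e^{\cI[v]}\psi\qquad\text{weakly in }L^2
\end{equation}
as $N\to\infty$. If $v=0$, then $v^N=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} We use the standard Cauchy--Kovalevskaya device of a decreasing radius of analyticity. For $\Lambda\ge1$ and $0\le t\le T$ put
\[
\omega(t,\eta)=\exp\Big(\Big(\frac{1+\Lambda}N-\Lambda t\Big)\jb\eta\Big)\ge e^{\jb\eta/N}\ge\frac{\jb\eta}{N}.
\]
This weight is submultiplicative in $\eta$. Define
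\[
u^*(\eta)=\sup_{0\le t\le T}\omega|\hat u|+\Lambda\jb\eta\int_0^T\omega|\hat u|\,dt,\qquad
\|u\|_\cE=\|\jb\eta^\sigma u^*\|_{L^1\cap L^2},
\]
on functions for which $\hat u(\cdot,\eta)$ is continuous for almost every $\eta$. Then $\cE\subset C([0,T];H^\infty)$. For $u=W(t)u_0-i\cA f$, direct integration gives
\begin{equation}\label{ck}
u^*\le2\omega(0,\cdot)|\hat u_0|+2\int_0^T\omega|\hat f|\,dt .
\end{equation}

Consider a monomial of $F$, with input frequencies $\eta_l$ and output frequency $\eta$. The modulus of its symbol, multiplied by $\jb\eta^\sigma$, is at most
\[
C\sum_i\jb{\eta_i}\prod_l\jb{\eta_l}^\sigma .
\]
For $\sigma=0$ this holds because there is at most one derivative. Use the integral part of $u_i^*$ for the $i$th factor and the supremum part for the others. Young's inequality and \eqref{ck} give
\[
\|\cA\Pi(u_1,\dots,u_m)\|_\cE\le C\Lambda^{-1}\prod_l\|u_l\|_\cE ,
\]
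with $C$ independent of $\Lambda$ and $N$.

Let $R=1+\|\jb\eta^\sigma\hat v\|_{L^1\cap L^2}$. Fix $\Lambda$ so large that $u\mapsto\cA F[u]$ has Lipschitz constant at most $1/4$ on the ball of radius $4R$ in $\cE$. From now on constants may depend on $\Lambda$, $v$ and $\psi$. We have $\|W(t)\psi_N\|_\cE=O(N^{\sigma-s})$. For large $N$, the functions $v$, $W(t)v$ and $W(t)(v+\psi_N)$ have norm at most $2R$. The contraction principle therefore gives $u^N$ and $v^N$, and
\begin{equation}\label{close}
\|u^N-v^N\|_\cE=O(N^{\sigma-s}),\qquad \|v^N-v\|_\cE=O(N^{-1}).
\end{equation}
For the second bound, note that the Duhamel map with datum $v$ sends the time-independent function $v$ to $v-i\cA(F[v]-\Delta_\pm v)$. The last term is $O(T)$ in $\cE$ by \eqref{ck}.

\emph{Step 2: the difference equation.} Let $w=N^s(u^N-v^N)$. Uniformly in $t$, the $\cE$ norm controls the $H^\sigma\cap W^{\sigma,\infty}$ norm, and also $N^{-1}$ times the $H^1\cap W^{1,\infty}$ norm. So \eqref{close} implies $\|w\|_{H^1}=O(N)$. It also implies that $u^N$ and $v^N$ tend to $v$ in $W^{\sigma,\infty}$, and that their gradients are $o(N)$ in $L^\infty$.

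When $\sigma=0$, the functions $F_\zeta,F_{\bar\zeta}$ do not depend on $\zeta$, while $F_z,F_{\bar z}$ are affine in $(\zeta,\bar\zeta)$. For either value of $\sigma$, the mean value formula thus gives
\begin{equation}\label{diff}
(i\partial_t+\Delta_\pm)w=\beta\cdot\nabla w+\beta'\cdot\nabla\bar w+\mathcal R,
\end{equation}
where $\beta=F_\zeta[v]$, $\beta'=F_{\bar\zeta}[v]$ and $|\mathcal R|\le o(1)|\nabla w|+o(N)|w|$. Since $T=1/(2N)$, Duhamel's formula yields
\[
\sup_t\|w\|_2\le C+o(1)\sup_t\|w\|_2 .
\]
Hence $\|w\|_2=O(1)$ and $\|\mathcal R\|_2=o(N)$. The right side of \eqref{diff} is $O(N)$ in $L^2$.

\emph{Step 3: testing.} For a smooth decaying function $g$,
\begin{equation}\label{test}
\frac d{dt}\int wg\,dx=\int w\,(\partial_t+i\Delta_\pm)g\,dx-i\int g\,(i\partial_t+\Delta_\pm)w\,dx .
\end{equation}
Let $\varphi(\tau,x)$ be a smooth family of Schwartz functions, $0\le\tau\le\frac12$. First take $g=e^{i\theta}\varphi(Nt,x)$. Then
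\[
(\partial_t+i\Delta_\pm)g=-2iN^2|\xi|_\pm^2g+O_{L^2}(N).
\]
Integrating \eqref{test} over $[0,T]$ and using $|\xi|_\pm^2\ne0$, we find
\begin{equation}\label{nonres}
N\int_0^T\!\!\int we^{i\theta}\varphi(Nt,x)\,dx\,dt=O(N^{-1}).
\end{equation}

Next take $g=e^{-i\theta}\varphi(Nt,x)$. Insert \eqref{diff} into \eqref{test}, and integrate the two gradient terms by parts. This gives
\begin{align*}
\frac d{dt}\int wg\,dx={}&N\int we^{-i\theta}\big(\partial_\tau\varphi+2\xi_\pm\cdot\nabla\varphi+(\xi\cdot\beta)\varphi\big)dx\\
&+N\int\bar we^{-i\theta}(\xi\cdot\beta')\varphi\,dx+o(N).
\end{align*}
The time integral of the second term tends to zero, by the complex conjugate of \eqref{nonres}. We choose $\varphi$ to solve the transport equation that annihilates the first term. Since $\xi\cdot\beta=\Gamma_\xi(v,\nabla v)$, this gives
\[
\varphi(\tfrac12,x+\xi_\pm)=e^{-\cI[v](x)}\varphi(0,x).
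\]
We conclude that
\[
\int(e^{-i\theta}w)(T,x+\xi_\pm)\,e^{-\cI[v](x)}\varphi(0,x)\,dx\longrightarrow\int\psi(x)\varphi(0,x)\,dx .
\]
The product $e^{-\cI[v]}\varphi(0,\cdot)$ is an arbitrary Schwartz function, and $w(T)$ is bounded in $L^2$. This proves \eqref{weak}.
\end{proof}

\subsection{Small data with a large Mizohata integral}

\begin{lemma}\label{profile}
Let $B^s_{2,q}\not\subset B_*$ and $\epsilon,A>0$. Under the hypothesis of Theorem \ref{t3}{\rm(i)}, there are a unit vector $\xi$ with $|\xi|_\pm^2\ne0$ and a function $v$ with $\hat v\in C_c^\infty$ such that
\[
\|v\|_{B^s_{2,q}}<\epsilon,\qquad \re\cI[v](0)>A .
\]
Under the hypothesis of Theorem \ref{t3}{\rm(ii)}, the same holds with $|\cI[v](0)|>A$.
\end{lemma}

\begin{proof}
If $s<s_*$, then $B^{s_*}_{2,\infty}\subset B^s_{2,q}$. So we may assume $s=s_*$ and $q>q_*$. It is enough to find $v\in C_c^\infty$, since we can afterwards replace $v$ by $P_{\le K}v$ with $K$ large.

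Choose $(\xi,z,\zeta)\in\Omega$ at which $\gamma_0=\Gamma^0_\xi(z,\zeta)$ is nonzero, with nonzero real part in case (i). After a small perturbation within $\Omega$, we have $|\xi|_\pm^2\ne0$. If $\sigma=1$ we may take $z$ as small as we like, because $\Gamma^0$ is a polynomial in $z,\bar z$. In case (i), replacing $\xi$ by $-\xi$ if necessary, we arrange $\re\gamma_0>0$.

Use orthonormal coordinates $x=(y,y')$ with $y=x\cdot\xi_\pm$. Let $\Sigma$ be the segment $0\le y\le1$, $y'=0$. Fix $\chi_1\in C_c^\infty(\R^n)$ equal to $1$ near $\Sigma$, and $\chi_0\in C_c^\infty(\R^{n-1})$ equal to $1$ near $0$. Fix also a nonzero $h\ge0$ in $C_c^\infty((\frac12,1))$. For real $r$, define
\[
\begin{array}{llll}
v_0=0,&\ell(y')=z,&g(r)=\Gamma_\xi(rz,0)&\text{if }\sigma=0,\\[2pt]
v_0=z\chi_1,&\ell(y')=\zeta\cdot x,&g(r)=\Gamma_\xi(z,r\zeta)&\text{if }\sigma=1 .
\end{array}
\]
The function $\zeta\cdot x$ depends only on $y'$, since $\xi_\pm\cdot\zeta=0$. We may assume $\|v_0\|_{B^s_{2,q}}<\epsilon/2$. The polynomial $g$ has leading coefficient $\gamma_0$ and degree $k\ge1$, where $k=d-1$ if $\sigma=0$ and $k=b-1$ if $\sigma=1$.

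We take $v=v_0+V$, where $V=H(y)\ell(y')$ near $\Sigma$ with $H$ real. Then
\begin{equation}\label{gH}
2\cI[v](0)=\int_0^1g(H(y))\,dy .
\end{equation}
The function $V$ will be a multiple of a sum of $L$ functions $V_j$, with distinct $j\ge1$, which satisfy
\begin{equation}\label{Vj}
\|V_j\|_{H^\nu}\lesssim2^{j(\nu-s_*)},\qquad \nu=0,1,2,\dots
\end{equation}
As $s_*\ge\frac12$, these bounds imply $N^{s_*}\|P_NV_j\|_2\lesssim\min\{N2^{-j},2^j/N\}^{1/2}$. Hence $\|\sum V_j\|_{B^{s_*}_{2,q}}\lesssim L^{1/q}$.

\emph{The case $p=2$.} For a large constant $a$, put
\[
V_j=h(y)\ell(y')\chi_0(2^jy'),\qquad V=\frac aL\sum_{j=1}^LV_j .
\]
Since $s_*=\sigma+\frac{n-1}2$, \eqref{Vj} holds. Here $H=ah$, so the integral in \eqref{gH} equals
\[
a^k\gamma_0\int h^k+O(a^{k-1}).
\]
First fix $a$ large. Then $\|V\|_{B^{s_*}_{2,q}}\lesssim aL^{1/q-1}\to0$ as $L\to\infty$, because $q>1$.

\emph{The case $p\ge3$.} Now $k=p$. Put
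\[
V_j=2^{j/p}h(2^jy)\ell(y')\chi_0(2^jy'),\qquad V=aL^{-1/p}\sum_{j=L+1}^{2L}V_j .
\]
Again \eqref{Vj} holds. Since $q>p$, we have $\|V\|_{B^{s_*}_{2,q}}\lesssim aL^{1/q-1/p}\to0$ as $L\to\infty$. The summands of
\[
H=aL^{-1/p}\sum_{j=L+1}^{2L}2^{j/p}h(2^jy)
\]
have disjoint supports. Thus $\int H^p=a^p\int h^p$, while $\int H^\nu\to0$ as $L\to\infty$ for $1\le\nu<p$. The integral in \eqref{gH} therefore tends to $g(0)+a^p\gamma_0\int h^p$. Choose $a$ large, and then $L$ large.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorems \ref{t1} and \ref{t2}}]
We give the argument for Theorem \ref{t1}. For Theorem \ref{t2}, use Lemma \ref{nonhom} in place of Lemma \ref{nongen}.

For $\epsilon>0$, equip $Z^s_q$ with the equivalent norm $\|u\|=\|u\|_{Z_*}+\epsilon\|u\|_{Z^s_q}$. Do the same for $B^s_{2,q}$ and $\cN^s_q$. Lemma \ref{nongen}, applied with $(s_*,q_*)$ and with $(s,q)$, gives
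\[
\|\Pi(u_1,\dots,u_m)\|\le C^m\prod_l\|u_l\| ,
\]
with $C$ independent of $\epsilon$. Also $\sum_{|\beta|=m}|c_\beta|\le C^m$. Hence, on a small ball whose radius is independent of $\epsilon$, $F$ is an absolutely convergent series of bounded multilinear maps. On this ball,
\begin{equation}\label{lip}
\|F[u]-F[u']\|\lesssim(\|u\|+\|u'\|)^2\|u-u'\| .
\end{equation}

By Lemma \ref{inhom} and \eqref{lip}, there is $C_1$ with the following property for all small $\delta$. If $\|u_0\|\le2\delta$, then $u\mapsto W(t)u_0-i\cA F[u]$ is a contraction on the ball of radius $C_1\delta$. For $u_0\ne0$, take $\epsilon=\delta/\|u_0\|_{B^s_{2,q}}$. This gives a solution with $\|u\|_{Z^s_q}\le C_1\|u_0\|_{B^s_{2,q}}$. The contraction in $Z_*$ gives uniqueness in the ball of radius $C_1\delta$ of $Z_*$. Analytic dependence follows from the implicit function theorem. The choice $\epsilon=1$ gives the Lipschitz bound near the origin.

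The limits $u_\pm$ exist by Lemmas \ref{lin} and \ref{inhom}. By \eqref{lip}, the maps $u_0\mapsto u_\pm-u_0$ have Lipschitz constant at most $1/2$ near the origin of $B^s_{2,q}$. So $u_0\mapsto u_\pm$ are local homeomorphisms at the origin, and the same is true of $u_-\mapsto u_+$.

Finally, let $F$ be a polynomial, and let $u\in Z_*$ be any solution with datum $u_0$. By Lemma \ref{nongen}, $F[u]\in\cN_*$. The function
\[
\Theta(T)=\|1_{[-T,T]}F[u]\|_{\cN_*}
\]
vanishes at $0$. It is continuous, by \eqref{local} and dominated convergence in $\ell^{q_*}$. The function $u^T=W(t)u_0-i\cA(1_{[-T,T]}F[u])$ coincides with $u$ on $[-T,T]$. Thus, as long as $\Theta(T)\le\delta$,
\[
\Theta(T)\le\|F[u^T]\|_{\cN_*}\lesssim(\delta+\Theta(T))^3 .
\]
For small $\delta$, continuity forces $\Theta(T)\le\delta$ for all $T$. By monotone convergence, $\|F[u]\|_{\cN_*}\le\delta$. So $u$ lies in the ball where uniqueness is already known.
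\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
We use three elementary observations. First, $\|\psi_N\|_{B^s_{2,q}}\le C\|\psi\|_2$ for large $N$, with $C$ independent of $\psi$.

Second, suppose that $N^s(e^{-i\theta(T,\cdot)}g_N)(\cdot+\xi_\pm)\rightharpoonup G$ weakly in $L^2$. Then
\begin{equation}\label{lower}
\liminf_{N\to\infty}\|g_N\|_{\dot B^s_{2,\infty}}\gtrsim\|G\|_2 .
\end{equation}
To see this, test against $\varphi$ with $\hat\varphi\in C_c^\infty$. For large $N$, the spectrum of $e^{iN\xi\cdot x}\varphi$ meets at most three dyadic annuli, all of size comparable to $N$.

Third, let $\Phi$ be bounded and continuous. By dilation we can choose $\psi$ with $\hat\psi\in C_c^\infty$ and prescribed $L^2$ norm, such that $\|\Phi\psi\|_2/\|\psi\|_2$ is arbitrarily close to $|\Phi(0)|$.

For (i), Lemma \ref{profile} gives $\xi$ and $v$ with $\|v\|_{B^s_{2,q}}<\epsilon/2$ and $\re\cI[v](0)>A$. Choose $\psi$ with $\|\psi\|_2=\epsilon/(4C)$ and $\|e^{\cI[v]}\psi\|_2\ge e^A\|\psi\|_2$. For large $N$, both solutions in Lemma \ref{optics} have data of norm less than $\epsilon$, and $T<\epsilon$. By \eqref{weak} and \eqref{lower},
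\[
\|u^N(T)\|_{\dot B^s_{2,\infty}}+\|v^N(T)\|_{\dot B^s_{2,\infty}}\gtrsim e^A\epsilon .
\]
If $A$ is large enough, one of the two solutions has the required property.

For (ii), take $v$ with $\|v\|_{B^s_{2,q}}<\min\{\epsilon,r/2\}$ and $|\cI[v](0)|>1$. After multiplying $v$ by a suitable number in $(0,1)$, we have $|\cI[v](0)|=1$. Then $|e^{\cI[v](0)}-1|\ge3-e>\frac14$. Choose $\psi$ with
\[
\|\psi\|_2=\frac r{4C},\qquad \|(e^{\cI[v]}-1)\psi\|_2\ge\frac14\|\psi\|_2 .
\]
Let $\tilde u^N$ be the solution with datum $\psi_N$, given by Lemma \ref{optics} with $v=0$. Subtracting the two versions of \eqref{weak} and using \eqref{lower}, we obtain for large $N$
\[
\|(u^N-\tilde u^N)(T)\|_{\dot B^s_{2,\infty}}+\|v^N(T)\|_{\dot B^s_{2,\infty}}\gtrsim r .
\]
In each of the pairs $(u^N,\tilde u^N)$ and $(v^N,0)$, the data differ by $v$. One of these pairs proves (ii).
\end{proof}

\section{Appendix}

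\subsection*{A lemma on one-dimensional conservation laws}

The second part of the lemma writes a fast-moving density as a superposition of fast curves. This is a one-dimensional form of the familiar superposition principle for the continuity equation.

\begin{lemma}\label{transport}
Let $\mu\ge0$ and $J$ be real $C^1$ functions of $(t,y)\in\R^2$, such that $\mu$, $\partial_t\mu$, $J$ and $\partial_yJ$ belong to $C(\R_t;L^1_y)$. Assume that $h=\partial_t\mu+\partial_yJ\in L^1(\R^2)$, and that $\|\mu(0)\|_1+\|h\|_1\le E$. Then $\|\mu(t)\|_1\le E$ for all $t$. Moreover, for $\lambda>0$:
\begin{itemize}
\item[(1)] If $|J|\le\lambda\mu/2$, then $\int\mu(\tau(y),y)\,dy\le2E$ for every $\tau\in\cT_\lambda$.
\item[(2)] If $J\ge\lambda\mu$ everywhere, or $J\le-\lambda\mu$ everywhere, then every Borel function $\rho\ge0$ satisfies
\[
\lambda\iint\rho\mu\,dy\,dt\le2E\sup_{\tau\in\cT_\lambda}\int\rho(\tau(y),y)\,dy .
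\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $J\in C(\R;W^{1,1})$, we have $J\to0$ as $|y|\to\infty$, locally uniformly in $t$. Integrating the equation gives $\|\mu(t)\|_1\le E$.

(1) By truncation and Fatou's lemma, we may assume that $\tau$ is bounded. For almost every $y$,
\[
\frac d{dy}\int_0^{\tau(y)}J(t,y)\,dt
=-(\mu-\tau'J)(\tau(y),y)+\mu(0,y)+\int_0^{\tau(y)}h(t,y)\,dt .
\]
Integrate over $[-R,R]$ and let $R\to\infty$. The boundary terms tend to zero, and $\mu-\tau'J\ge\mu/2$. This proves (1).

(2) By reflection in $y$, we may assume $J\ge\lambda\mu$. Define
\[
\Psi(t,y)=\int_0^t\|h(t')\|_{L^1_y}\,dt'-\int_{-\infty}^y\mu(t,y')\,dy' .
\]
This is a $C^1$ function whose range lies in an interval of length $2E$. It satisfies $\partial_y\Psi=-\mu$ and
\[
\partial_t\Psi=\|h(t)\|_{L^1_y}-\int_{-\infty}^yh(t,y')\,dy'+J\ge\lambda\mu .
\]
For $\epsilon>0$ put $\Psi_\epsilon=\Psi+\epsilon t$. For each $y$, the map $t\mapsto\Psi_\epsilon(t,y)$ is an increasing $C^1$ diffeomorphism of $\R$. The level set $\{\Psi_\epsilon=\alpha\}$ is therefore a graph $t=\tau_\alpha(y)$, with
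\[
0\le\tau_\alpha'=\frac{\mu}{\partial_t\Psi_\epsilon}\le\frac1\lambda .
\]
Thus $\tau_\alpha\in\cT_\lambda$. The image of $[-T,T]\times\R$ under $\Psi_\epsilon$ lies in an interval $I$ of length $2E+2\epsilon T$. Changing variables from $t$ to $\alpha$ for each fixed $y$, we get
\[
\lambda\int\!\!\int_{-T}^T\rho\mu\,dt\,dy
\le\int\!\!\int_{-T}^T\rho\,\partial_t\Psi_\epsilon\,dt\,dy
\le\int_I\int\rho(\tau_\alpha(y),y)\,dy\,d\alpha .
\]
Bound the inner integral by the supremum in the statement. Then let $\epsilon\to0$, and finally $T\to\infty$.
\end{proof}

\end{document}
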